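\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Hardy inequality and heat content with singular data:\\ a short proof by the resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Short, self-contained proofs are given of the upper bounds of van den Berg,
Gilkey, Grigor'yan and Kirsten for the heat content of a Riemannian manifold
on which a Hardy inequality holds. The constants obtained are no larger than
theirs. For the data $\delta^{-\alpha}$ and $\delta^{-\beta}$, where $\delta$
is the distance to the boundary and $\alpha,\beta\in(1,2)$, the argument removes
both the loss $t^{-\epsilon}$ and the hypothesis on the Ricci curvature from
their estimate.
\end{abstract}

\noindent Mathematics Subject Classification (2020): 58J35; 35K08; 35K20.

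\noindent\textbf{Keywords}: Hardy inequality, heat content, resolvent,
supermedian function.

\section{Introduction}\label{sec1}

Let $D$ be a smooth Riemannian manifold, not necessarily complete or connected,
and let $H$ be the Friedrichs extension of $-\Delta$ on $C_c^\infty(D)$. Its
form domain is $W_0^{1,2}(D)$. The semigroup $e^{-tH}$ has an integral kernel
$k(x,y;t)$, the Dirichlet heat kernel. This kernel is symmetric, it is positive
if $x,y$ lie in the same component and zero otherwise, and
$\int_Dk(x,y;t)dy\le1$ (see \cite{G}). For non-negative measurable data put
\[
u_\psi(x;t)=\int_Dk(x,y;t)\psi(y)dy,\qquad
Q_{\psi_1,\psi_2}(t)=\int_Du_{\psi_1}(x;t)\psi_2(x)dx .
\]
Thus $Q_{\psi_1,\psi_2}$ is the heat content for the initial temperature
$\psi_1$ and the specific heat $\psi_2$. By the semigroup property and Tonelli's
theorem,
\begin{equation}\label{half}
Q_{\psi_1,\psi_2}(t)=\int_Du_{\psi_1}(x;t/2)\,u_{\psi_2}(x;t/2)dx .
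\end{equation}
The Cauchy--Schwarz inequality therefore reduces the search for upper bounds to
the case $\psi_1=\psi_2$. If the measure $|D|$ is finite, we denote the heat
loss by
\[
E(t)=\|1-u_1(\cdot;t)\|_1=|D|-Q_{1,1}(t).
\]

We assume throughout that the Hardy inequality
\begin{equation}\label{hardy}
\int_D\frac{w^2}{h}\le\int_D|\nabla w|^2,\qquad w\in C_c^\infty(D),
\end{equation}
holds with a measurable weight $h:D\to(0,\infty)$. By Fatou's lemma it then holds
for all $w\in W_0^{1,2}(D)$. The basic example is $h=c^2\delta^2$, where $D$ is
an open set in a complete manifold and $\delta$ is the distance to $\partial D$.

Bounds for the heat content under a Hardy inequality were obtained in \cite{BG}
for constant data, and in \cite{B} for a singular initial temperature. Van den
Berg, Gilkey, Grigor'yan and Kirsten \cite{BGGK} allowed both data to be
singular. Their main results are three bounds for $Q_{\psi,\psi}$ (Theorems 2, 3
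and 4 in \cite{BGGK}). The proofs there exhaust $D$ by smooth domains and
integrate a differential inequality for $\int_Du_\psi^q$. The first two also
rely on earlier estimates for $Q_{\psi,1}$, which are quoted without proof.

The three bounds are recovered, in the same order, by the theorems below. In all
of them $\psi\ge0$ is measurable, $t>0$, and
\[
1<q\le2,\qquad p=\frac q{q-1},\qquad
N=\|\psi h^{1/q}\|_p,\qquad K=\|h^{1/q}\|_p .
\]
Note that $p\ge2$, $pq\ge4$ and $1-2/p=(2-q)/q$.

\begin{theorem}\label{T1}
If $|D|<\infty$ and $N<\infty$, then
\[
Q_{\psi,\psi}(t)\le(pq/4)^2\,N^2\,E(t)^{1-2/p}\,t^{-2/q}.
\]
\end{theorem}

\begin{theorem}\label{T2}
If $N<\infty$ and $K<\infty$, then
\[
Q_{\psi,\psi}(t)\le(p/4)^{1-2/p}(2p)^{p-2}\,N^2K^{p-2}\,t^{1-p}.
\]
\end{theorem}

\begin{theorem}\label{T3}
We have that
\begin{equation}\label{L2}
Q_{\psi,\psi}(t)\le\int_D\frac{h}{h+t}\,\psi^2 .
\end{equation}
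Consequently, if $0\le r\le2$ and the two norms below are finite, then
\begin{equation}\label{mixed}
Q_{\psi,\psi}(t)\le q^{-1/q}\,\|\psi^r\|_q\,\|\psi^{2-r}h^{1/q}\|_p\,t^{-1/q}.
\end{equation}
\end{theorem}

The exponents are those of \cite{BGGK}, and none of the constants is larger.
Indeed, written in terms of $p$ and $q$, the three constants in \cite{BGGK} are
\[
q^{-1}(pq/2)^{2/q},\qquad 2^{p-5+4/p}\,p^{\,p-2/p},\qquad (p/4)^{1/q}.
\]
The ratios of the constants above to these are
\[
\tfrac q4\,(pq/2)^{2/p},\qquad 2/p,\qquad (4/(pq))^{1/q}.
\]
The last two are at most $1$. By Bernoulli's inequality the first is at most
$\frac q4(1+q-2/p)=(q^2-q+2)/4\le1$.

All three theorems come from one integration by parts in the resolvent equation
$(H+\mu)g=\psi$. For Theorem \ref{T1} the new step is to introduce the weight
$\theta=1-e^{-t(H+\mu)}g/g$. Its integral is controlled by the heat loss,
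$\int_D\theta g^p$ is controlled by the Hardy inequality, and $\int_D\theta g^2$
controls the heat content. The theorem is then H\"older's inequality for the
measure $\theta\,dx$. The argument takes place at a fixed time, and needs no
exhaustion, no boundary regularity and no estimate for $Q_{\psi,1}$.

The tools are classical. Lemma \ref{res} is an elliptic version of the
computation with powers of the temperature in \cite{BG,BGGK}; for related
estimates of the torsion function see \cite{BC,BG}. Inequality \eqref{picone} is
the Schur test, or ground state inequality, for a supermedian function. It is
used to \emph{construct} Hardy inequalities in the proof of Theorem 2 in
\cite{BDK}, which builds on \cite{F}. The bound for $Q_{1,1}$ in the proof of
Theorem \ref{T2} is of the type found in \cite{BG}, and we derive it by the
method of Nash \cite{N}. Everything we need from these arguments is proved below.

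Section \ref{sec2} contains the proofs of Theorems \ref{T1}, \ref{T2} and
\ref{T3}. In Section \ref{sec3} we deduce from Theorem \ref{T1} alone a sharpened
form of Theorem 5 in \cite{BGGK}, which concerns the data $\delta^{-\alpha}$ and
$\delta^{-\beta}$.

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{sec2}

By monotone convergence we may suppose that $\psi$ is bounded, has compact
support, and is not zero almost everywhere. For $\mu>0$ let
\begin{equation}\label{g}
g=(H+\mu)^{-1}\psi=\int_0^\infty e^{-\mu s}u_\psi(\cdot;s)ds .
\end{equation}
Then $g\in W_0^{1,2}(D)$ and $0\le g\le\|\psi\|_\infty/\mu$. By the chain rule,
$g^a\in W_0^{1,2}(D)$ and $\nabla g^a=ag^{a-1}\nabla g$ for all $a\ge1$. We write
$\langle\cdot,\cdot\rangle$ for the inner product in $L^2(D)$.

\begin{lemma}\label{res}
If $N<\infty$, then
\begin{align}
\|\nabla g^{p/2}\|_2^2+\mu\|g\|_p^p&\le(pqN/4)^p,\label{resa}\\
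\mu\|g\|_p^p&\le p^{-1}(p/4)^{p-1}N^p.\label{resb}
\end{align}
\end{lemma}

\begin{proof}
Put $J=\|\nabla g^{p/2}\|_2^2$. We test the equation $(H+\mu)g=\psi$ with
$g^{p-1}$, and use H\"older's inequality and \eqref{hardy}. This gives
\begin{equation}\label{test}
\frac4{pq}J+\mu\|g\|_p^p=\int_D\psi g^{p-1}
\le N\Bigl(\int_D\frac{g^p}h\Bigr)^{1/q}\le NJ^{1/q}.
\end{equation}
Since $pq\ge4$, the left hand side $X$ of \eqref{resa} satisfies
$4X/(pq)\le NX^{1/q}$, and \eqref{resa} follows. To obtain \eqref{resb}, insert
Young's inequality $NJ^{1/q}\le4J/(pq)+p^{-1}(p/4)^{p-1}N^p$ in \eqref{test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Discarding the components of $D$ on which $\psi=0$ almost everywhere does not
change $Q_{\psi,\psi}$ or $N$, and does not increase $E$. So we may suppose that
$g>0$. Put
\[
Z=t(H+\mu),\qquad T=e^{-Z},\qquad \theta=1-\frac{Tg}{g}.
\]
The function $Tg$ is the part of the integral in \eqref{g} over $s>t$. Hence
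$0\le\theta\le1$. For $0\le\phi\in L^2(D)$ we integrate the inequality
\[
2\phi(x)\phi(y)\le\phi(x)^2\frac{g(y)}{g(x)}+\phi(y)^2\frac{g(x)}{g(y)}
\]
against the symmetric kernel of $T$, and find that
$\langle\phi,T\phi\rangle\le\int_D\phi^2\,Tg/g$. In other words,
\begin{equation}\label{picone}
\int_D\theta\phi^2\le\langle\phi,(1-T)\phi\rangle .
\end{equation}
The choice $\phi=1$ gives
\begin{equation}\label{m0}
\int_D\theta\le|D|-e^{-\mu t}Q_{1,1}(t).
\end{equation}
The choice $\phi=g^{p/2}$ gives, by $1-e^{-z}\le z$ and \eqref{resa},
\begin{equation}\label{mp}
\int_D\theta g^p\le t\bigl(\|\nabla g^{p/2}\|_2^2+\mu\|g\|_p^p\bigr)
\le t(pqN/4)^p .
\end{equation}
Finally, $t\psi=Zg$, and $z^2e^{-z}\le1-e^{-z}$ for $z\ge0$ because
$z^2\le z+z^2/2+z^3/6$. By the spectral theorem and H\"older's inequality,
\begin{align*}
t^2e^{-\mu t}Q_{\psi,\psi}(t)&=\langle g,Z^2e^{-Z}g\rangle
\le\langle g,(1-T)g\rangle\\
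&=\int_D\theta g^2
\le\Bigl(\int_D\theta g^p\Bigr)^{2/p}\Bigl(\int_D\theta\Bigr)^{1-2/p}.
\end{align*}
Insert \eqref{m0} and \eqref{mp}, and let $\mu\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\mu=4/t$, so that $e^{-t\lambda/2}\le\mu^2(\lambda+\mu)^{-2}$ for
$\lambda\ge0$. We use in turn the spectral theorem, H\"older's inequality for
$g(x)\cdot g(y)\cdot1$ with respect to $k(x,y;t/2)dxdy$, and \eqref{resb}:
\begin{align}
Q_{\psi,\psi}(t)\le\mu^2Q_{g,g}(t/2)
&\le\mu^2\|g\|_p^2\,Q_{1,1}(t/2)^{1-2/p}\notag\\
&\le N^2\bigl(p^{p-2}t^{1-p}\bigr)^{2/p}Q_{1,1}(t/2)^{1-2/p}.\label{red}
\end{align}
To bound $Q_{1,1}$, let $S\subset D$ be compact with $|S|>0$. Put
$u=e^{-sH/2}1_S$ and $Y(s)=Q_{1_S,1_S}(s)=\|u\|_2^2>0$. Then $0\le u\le1$ and
$-Y'=\|\nabla u\|_2^2$. By H\"older's inequality and \eqref{hardy},
\[
Y\le\Bigl(\int_Du^2h^{p-1}\Bigr)^{1/p}\Bigl(\int_D\frac{u^2}h\Bigr)^{1/q}
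\le K(-Y')^{1/q}.
\]
Thus $(Y^{1-q})'\ge(q-1)K^{-q}$, and so $Y(s)\le K^p(p/(qs))^{p-1}$. We let $S$
increase to $D$. Since $q^{p-1}\ge1+(p-1)(q-1)=2$, it follows that
\[
Q_{1,1}(t/2)\le\tfrac12K^p(2p/t)^{p-1}.
\]
Substitution in \eqref{red} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $\mu=1/t$. Since $e^{-t\lambda}\le\mu/(\lambda+\mu)$, we have that
$Q_{\psi,\psi}(t)\le\mu\langle\psi,g\rangle$. By \eqref{hardy},
\[
\langle\psi,g\rangle=\|\nabla g\|_2^2+\mu\|g\|_2^2\ge\int_D(\mu+1/h)g^2 .
\]
The Cauchy--Schwarz inequality now gives
$\langle\psi,g\rangle\le\int_D\psi^2/(\mu+1/h)$, and this proves \eqref{L2}. By
the weighted arithmetic-geometric mean inequality,
$h+t\ge(ph)^{1/p}(qt)^{1/q}\ge h^{1/p}(qt)^{1/q}$. Hence
\[
Q_{\psi,\psi}(t)\le(qt)^{-1/q}\int_D\psi^r\cdot\psi^{2-r}h^{1/q},
\]
and \eqref{mixed} follows from H\"older's inequality.
\end{proof}

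\section{Singular temperature and specific heat}\label{sec3}

Let $D$ be an open set with non-empty boundary in a complete, connected,
$m$-dimensional Riemannian manifold $M$. Put
\[
\psi_\alpha=\delta^{-\alpha},\qquad
\omega(\rho)=|\{x\in D:\delta(x)<\rho\}|,\qquad \rho_D=\sup_D\delta .
\]

\begin{theorem}\label{T5}
Suppose that \eqref{hardy} holds with $h=c^2\delta^2$. Let
$\alpha,\beta\in(1,2)$, and put
$C_\alpha=1+2^{\alpha-1}c^{2\alpha}(\alpha(2-\alpha))^{-2}$.
\begin{enumerate}
\item[(i)] If $|D|<\infty$, then for all $t>0$
\[
Q_{\psi_\alpha,\psi_\alpha}(t)\le C_\alpha\int_D\max\{\delta,\sqrt t\}^{-2\alpha}.
\]
\item[(ii)] If $\rho_D<\infty$, and if $\omega(\rho)\le\kappa_D\rho^{m-d}$ for
$0<\rho\le\rho_D$, where $d\in[m-1,m)$, then for all $t>0$
\[
Q_{\psi_\alpha,\psi_\beta}(t)\le
2\kappa_D(C_\alpha C_\beta)^{1/2}\,t^{(m-d-\alpha-\beta)/2}.
\]
\end{enumerate}
\end{theorem}

Theorem 5 in \cite{BGGK} assumes, in addition to the hypotheses of (ii), that $M$
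has non-negative Ricci curvature. It gives the bound
$O(t^{-\epsilon+(m-d-\alpha-\beta)/2})$ as $t\to0$, for each $\epsilon>0$. Its
proof distinguishes three cases for $\alpha$ and uses a pointwise Gaussian bound
for $1-u_1$. Here we cut $\psi_\alpha$ at distance $\sqrt t$ from the boundary,
after which the single choice $q=2/\alpha$ covers the whole range.

\begin{proof}
(i) Let $A=\{x\in D:\delta(x)<\sqrt t\}$ and $\phi=\min\{1,\delta/\sqrt t\}$. Fix
$o\in M$. The Lipschitz functions
$(\phi-1/n)_+(1-\operatorname{dist}(\cdot,o)/n)_+$ have compact support in $D$,
as $M$ is complete. They converge to $\phi$ in $W^{1,2}(D)$, as $|D|<\infty$.
Hence $\phi\in W_0^{1,2}(D)$. Since $0\le\phi\le1$ and $e^{-z}\ge1-z$,
\begin{equation}\label{loss}
E(t)\le|D|-Q_{\phi,\phi}(t)\le\int_D\bigl(1-\phi^2+t|\nabla\phi|^2\bigr)\le2|A|.
\end{equation}

Write $\psi_\alpha=f_1+f_2$ with $f_1=\psi_\alpha1_A$, and take $q=2/\alpha$, so
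that $p=2/(2-\alpha)$. Then $f_1h^{1/q}=c^\alpha1_A$. Theorem \ref{T1} and
\eqref{loss} give
\[
Q_{f_1,f_1}(t)\le(pq/4)^2c^{2\alpha}|A|^{2/p}(2|A|)^{1-2/p}t^{-\alpha}
=(C_\alpha-1)|A|t^{-\alpha}.
\]
Moreover $Q_{f_2,f_2}(t)\le\|f_2\|_2^2$. By \eqref{half}, the triangle inequality
in $L^2(D)$, and the Cauchy--Schwarz inequality in $\R^2$,
\[
Q_{\psi_\alpha,\psi_\alpha}(t)
\le\bigl(Q_{f_1,f_1}(t)^{1/2}+Q_{f_2,f_2}(t)^{1/2}\bigr)^2
\le C_\alpha\bigl(|A|t^{-\alpha}+\|f_2\|_2^2\bigr).
\]
This is (i).

(ii) The set $\{\delta=\rho_D\}$ has measure zero, because $|\nabla\delta|=1$
almost everywhere in $D$. Hence $|D|=\omega(\rho_D)<\infty$, and
$\omega(\rho)\le\kappa_D\rho^{m-d}$ for all $\rho>0$. By Tonelli's theorem, and
since $m-d\le1<\alpha$,
\[
\int_D\max\{\delta,\sqrt t\}^{-2\alpha}
=2\alpha\int_{\sqrt t}^\infty\omega(\rho)\rho^{-2\alpha-1}d\rho
\le2\kappa_D\,t^{(m-d-2\alpha)/2}.
\]
The same holds with $\beta$ in place of $\alpha$. Now (ii) follows from (i),
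\eqref{half} and the Cauchy--Schwarz inequality.
\end{proof}

The power of $t$ in (ii) cannot be improved in general. For a ball in $\R^3$ we
have $m-d=1$, and if $\alpha+\beta>3$ then $Q_{\psi_\alpha,\psi_\beta}(t)$ is
asymptotic to a positive multiple of $t^{(1-\alpha-\beta)/2}$ as $t\to0$
(Theorem 7 in \cite{BGGK}).

\end{document}
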